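\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asu}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bA}{\mathbb A}
\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\rL}{\mathrm L}
\newcommand{\rW}{\mathrm W}
\newcommand{\rH}{\mathrm H}
\newcommand{\rC}{\mathrm C}
\newcommand{\rX}{\mathrm X}
\newcommand{\rY}{\mathrm Y}
\newcommand{\rd}{\mathrm d}
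\newcommand{\rv}{\mathrm v}
\newcommand{\rc}{\mathrm c}
\newcommand{\rr}{\mathrm r}
\newcommand{\rvs}{\mathrm{vs}}
\newcommand{\rev}{\mathrm{ev}}
\newcommand{\rcd}{\mathrm{cd}}
\newcommand{\rcn}{\mathrm{cn}}
\newcommand{\rac}{\mathrm{ac}}
\newcommand{\rcr}{\mathrm{cr}}
\newcommand{\Qm}{Q_{\mathrm m}}
\newcommand{\Qth}{Q_{\mathrm{th}}}
\newcommand{\Dt}{\mathrm D_t}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\eps}{\varepsilon}
\newcommand{\nH}{\nabla_{\mathrm H}}
\DeclareMathOperator{\Div}{div}
\newcommand{\divH}{\Div_{\mathrm H}}
\DeclareMathOperator{\re}{Re}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Stability of a moist hydrostatic atmosphere]{Stability for All Times and Local Well-posedness for Large Data in a Moist Compressible Hydrostatic Atmosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compressible primitive equations with warm-cloud microphysics are shown to be strongly well-posed on $[0,\infty)$ near constant equilibria, with convergence to an equilibrium as $t\to\infty$. The previously known smallness condition depended on a finite time horizon. The result requires non-negative mixing ratios, a condition on the rain equation that admits large fall speeds, and a layer at most $4\pi$ scale heights deep. Examples of blow-up and of instability account for each requirement. Local well-posedness is proved for large data under a parabolicity condition on the air columns.
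\end{abstract}

\maketitle

\section{Introduction}
\noindent
In a hydrostatic atmosphere the vertical momentum equation is replaced by
\[
\dz p=-g\rho ,
\]
and the vertical velocity $w$ has to be recovered from the other unknowns. Ma and Z\"ochling \cite{MZ} studied such a model in height coordinates, with phase changes between vapor, cloud water and rain. For each \emph{finite} $\tau$ they constructed a strong solution on $[0,\tau]$ near a dry constant state. The perturbation and the fall speed $V_\rr$ of rain have to be small in terms of $\tau$, so their theorem does not show that any given perturbation exists for all times.

The purpose of this article is to pass to $\tau=\infty$. Theorem~\ref{thm:global} gives global existence, stability and convergence near dry and moist equilibria, with a threshold independent of time. Theorem~\ref{thm:local} gives local well-posedness for large data. It implies the finite-time existence result of \cite{MZ} for rougher data, at every constant equilibrium and without smallness of $V_\rr$.

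\smallskip\noindent
The first structural difficulty is that heating lifts the air, so that $w$ contains vertical integrals of $\Delta\Theta$, where $\Theta=(T,q_\rv,q_\rc,q_\rr)$. For large data, $w\,\dz\Theta$ is therefore a term of highest order. We eliminate $w$ by a moist version of Richardson's equation \cite{Ri} and obtain
\[
\dt\Theta=\cN\Delta\Theta+\text{lower order terms},
\]
where $\cN$ depends on $\Theta$ and is nonlocal in $z$. We prove maximal regularity whenever the spectrum of $\cN$ lies in the open right half-plane. For a dry column this holds if $\max T/\min T<e^{2\pi}$, and the constant $e^{2\pi}$ is optimal.

The second difficulty concerns long times. The energy of small perturbations carries the weight $e^{-\beta z}$ of the background density, and in this model heat conduction need not dissipate that energy. We show that no mode grows if $\beta\le4\pi$. For every $\beta>4\pi$ there are parameters for which heat conduction amplifies the Lamb wave.

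Finally, the phase changes involve positive parts and cannot in general be linearized. We leave all microphysics out of the linear operator. Near an equilibrium these terms are controlled by two scalars, each of which satisfies a homogeneous differential inequality and decays on its own.

\smallskip\noindent
We turn to earlier work. The microphysics is that of Hittmeir and Klein \cite{HK}. Hittmeir, Klein, Li and Titi proved global well-posedness of warm-cloud models for given velocity \cite{HKLT17} and in pressure coordinates \cite{HKLT20}. For the coupling to the compressible Navier--Stokes equations, local solutions were constructed in \cite{DKLT,BHMZ}, and small solutions on any finite interval in \cite{BHMZ}. For the barotropic compressible primitive equations see \cite{LT,HIRZ}, and \cite{HJMZ} for large data in two dimensions. A non-isentropic model with vertical heat diffusion is solved locally in \cite{KLLT}. The dry heat-conducting system with gravity is treated in \cite{Z}, again with smallness depending on $\tau$. To our knowledge, neither a result on $[0,\infty)$ nor one for large data was available for the present model.

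Several tools are taken from the literature. The density representation and the Lagrangian flow come from \cite{Z,MZ}, following \cite{HIRZ}. Maximal regularity is combined with separate energy estimates for the switch terms in \cite{BHMZ,MZ}, and non-negativity is obtained by truncation in \cite{HKLT17}. We split off the equilibria as in the generalized principle of linearized stability \cite{PSZ}, and we use a vertical average of the effective viscous flux \cite{Ho}.

\smallskip\noindent
Section~\ref{sec:model} presents the model and eliminates $w$, and Section~\ref{sec:main} states the results. Sections~\ref{sec:coord} and~\ref{sec:lag} pass to Lagrangian coordinates. The linear theory and the nonlinear estimates follow in Sections~\ref{sec:lin} and~\ref{sec:nonlin}, and the proofs are completed in Section~\ref{sec:proof}.

\section{Description of the model}\label{sec:model}
\noindent
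Let $\T^2=\R^2/\mathbb Z^2$ and $\Omega=\T^2\times(0,1)$, with points $(x,z)$. We write $u=(v,w)$, $\Dt=\dt+u\cdot\nabla$ and $\rL_\rH=\mu\Delta+(\mu+\lambda)\nH\divH$, where $\mu>0$ and $2\mu+\lambda>0$. In terms of the dry-air density $\rho_\rd$ and the mixing ratios $q_j$, $j\in\{\rv,\rc,\rr\}$, put
\begin{gather*}
\Qm=1+q_\rv+q_\rc+q_\rr,\qquad \rho=\rho_\rd\Qm,\qquad R=R_\rd+R_\rv q_\rv,\\
c_\nu=c_{\mathrm{pd}}+c_{\mathrm{pv}}q_\rv+c_1(q_\rc+q_\rr),\qquad \Qth=c_\nu-R,\qquad \Gamma=c_\nu/\Qth .
\end{gather*}
The system of \cite[(2.1)]{MZ} is
\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
\Dt\rho_\rd+\rho_\rd\Div u&=0,\\
\rho\,\Dt v-\rL_\rH v+\nH p&=\rho_\rd q_\rr V_\rr\dz v,\\
\dz p=-g\rho,\qquad p&=\rho_\rd RT,\\
\Qth\Dt T+RT\Div u&=\kappa(\Delta T+f_T),\\
\Dt q_j&=\Delta q_j+f_j,
\end{aligned}\right.
\end{equation}
with $w=0$ and $\dz(v,\Theta)=0$ at $z=0,1$. The source $f=(f_T,f_\rv,f_\rc,f_\rr)$ is given by
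\begin{align*}
f_\rv&=S_\rev-S_\rcd,& \kappa f_T&=c_1q_\rr V_\rr\dz T-(Q_1T+Q_2)f_\rv,\\
f_\rc&=S_\rcd-S_\rac-S_\rcr,& f_\rr&=\rho_\rd^{-1}\dz(\rho_\rd q_\rr V_\rr)+S_\rac+S_\rcr-S_\rev,
\end{align*}
where
\begin{gather*}
S_\rev=a_\rev q_\rr,\qquad a_\rev=c_\rev\frac p\rho(q_\rvs-q_\rv)^+,\qquad S_\rac=c_\rac(q_\rc-q_\rac)^+,\\
S_\rcd=c_\rcd(q_\rv-q_\rvs)q_\rc+c_\rcn q_\rcn(q_\rv-q_\rvs)^+,\qquad S_\rcr=c_\rcr q_\rc q_\rr .
\end{gather*}
The constants $Q_1,Q_2$ are real. Gravity $g$ and the other thermodynamic and microphysical constants are positive, with $c_{\mathrm{pd}}>R_\rd$ and $c_{\mathrm{pv}}>R_\rv$. We assume that $q_\rvs=q_\rvs(p,T)\ge0$ is locally Lipschitz, and that $V_\rr$ and $\dz V_\rr$ are bounded and Lipschitz on $[0,\infty)\times\overline\Omega$. The theorem of \cite{MZ} is stated for the \emph{normalized constants}: $c_{\mathrm{pd}}=c_{\mathrm{pv}}=2$, $Q_1=0$, and all other constants except $g,\mu,\lambda$ equal to $1$.

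As in \cite{Z,MZ}, the third line of \eqref{eq:sys} is equivalent to
\[
\rho_\rd=\xi\hat B(\Theta),\quad p=\rho_\rd RT,\quad\text{where}\quad \hat B=\frac B{\int_0^1B\,\rd z},\quad B=\frac1{RT}\exp\Bigl(-\int_0^z\frac{g\Qm}{RT}\Bigr),
\]
and $\xi=\int_0^1\rho_\rd\,\rd z$. Our unknown is $U=(\xi,v,\Theta)$, and we set $b=\int_0^1\hat Bv\,\rd z$. A continuous $U$ is \emph{admissible} if $\xi,T,R,\Qm,\Qth$ are positive on $\overline\Omega$.

Throughout, $r,s\in(2,\infty)$ are fixed with
\[
\frac1r+\frac1s<\frac12 .
\]
We write $\|\cdot\|_r$ for the $\rL^r$-norm and use mixed spaces such as $\rL^r_\rH\rW^{1,r}_z=\rL^r(\T^2;\rW^{1,r}(0,1))$. With a subscript $\mathrm N$ for the Neumann condition, let
\begin{gather*}
\rX_0=\rW^{1,r}(\T^2)\times\rL^r(\Omega)^6,\qquad \rX_1=\rW^{1,r}(\T^2)\times\rW^{2,r}_{\mathrm N}(\Omega)^6,\\
\rX_\gamma=(\rX_0,\rX_1)_{1-1/s,s}=\rW^{1,r}(\T^2)\times\mathrm B^{2-2/s}_{rs,\mathrm N}(\Omega)^6,
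\end{gather*}
and $\E=\rW^{1,s}(0,\tau;\rL^r(\Omega))\cap\rL^s(0,\tau;\rW^{2,r}_{\mathrm N}(\Omega))$. A \emph{strong solution} on $[0,\tau]$ is admissible at all times, solves \eqref{eq:sys} almost everywhere, and satisfies
\begin{equation}\label{eq:class}
\begin{gathered}
\xi\in\rC([0,\tau];\rW^{1,r}(\T^2))\cap\rW^{1,s}(0,\tau;\rL^r(\T^2)),\qquad (v,\Theta)\in\E^6,\\
w\in\rL^s(0,\tau;\rL^r_\rH\rW^{1,r}_z),\qquad w|_{z=0,1}=0 .
\end{gathered}
\end{equation}

To eliminate $w$, denote by $\cW[h_1,h_2]$ the component $w$ of the solution $(w,\Pi)$ of
\begin{equation}\label{eq:W}
\dz w=h_1-\frac\Pi{\Gamma p},\qquad \dz\Pi=h_2,\qquad w|_{z=0,1}=0 .
\end{equation}
This problem is uniquely solvable by two integrations, because $\int_0^1\dz w=0$ determines $\Pi|_{z=0}$. For $k=(k_T,k_\rv,k_\rc,k_\rr)$ put
\[
w_1[k]=\cW\Bigl[\frac{\kappa k_T}{c_\nu T}+\frac{R_\rv k_\rv}{\Gamma R},\,-g\rho_\rd(k_\rv+k_\rc+k_\rr)\Bigr].
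\]

\begin{lem}\label{lem:rich}
Let an admissible $U$ and $w$ satisfy \eqref{eq:class} and the last three lines of \eqref{eq:sys}. Then the first line of \eqref{eq:sys} holds if and only if $\dt\xi+\divH(\xi b)=0$ and
\begin{equation}\label{eq:rich}
w=w_1[\Delta\Theta+f]+\cW\bigl[-\divH v,\;g\rho\divH v+\dz v\cdot\nH p\bigr].
\end{equation}
\end{lem}

\begin{proof}
Let $k=\Delta\Theta+f$, $E=\Dt\rho_\rd+\rho_\rd\Div u$ and $\Pi=\Dt p-pE/\rho_\rd$. The gas law and the equations for $T$ and $q_\rv$ give
\[
\frac\Pi p=-\Gamma\Div u+\frac{\kappa k_T}{\Qth T}+\frac{R_\rv k_\rv}R .
\]
This is the first equation of the problem \eqref{eq:W} that defines \eqref{eq:rich}. Since $\dz p=-g\rho$, the function $\Dt p=\dt p+v\cdot\nH p-g\rho w$ is absolutely continuous in $z$ for almost all $(t,x)$, and
\[
\dz\Dt p=\dz v\cdot\nH p-g(\Dt\rho+\rho\,\dz w)=h_2-g\Qm E,
\]
where $h_2=\dz v\cdot\nH p+g\rho\divH v-g\rho_\rd\sum_jk_j$. Hence $\dz\Pi=h_2-p\,\dz(E/\rho_\rd)$. So \eqref{eq:rich} holds exactly when $E/\rho_\rd$ is independent of $z$. The claim follows because $\int_0^1E\,\rd z=\dt\xi+\divH(\xi b)$.
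\end{proof}

With $e_1=(1,0,0,0)$, $\cD=\operatorname{diag}(\kappa/\Qth,1,1,1)$ and $\cE w=w\,\dz\Theta+(\Gamma-1)T\,\dz w\,e_1$, the last two lines of \eqref{eq:sys} read
\[
\dt\Theta+v\cdot\nH\Theta+\cE w+(\Gamma-1)T\divH v\,e_1=\cD(\Delta\Theta+f).
\]
After inserting \eqref{eq:rich}, the coefficient of $\Delta\Theta$ is
\[
\cN k:=\cD k-\cE w_1[k].
\]
It acts in each column as a bounded operator $\cN(x)$ on $\rL^r(0,1)^4$.

\section{Main results}\label{sec:main}
\noindent
We call an admissible $U\in\rX_\gamma$ \emph{parabolic} if the spectrum of $\cN(x)$ lies in $\{\re\zeta>0\}$ for every $x\in\T^2$. The following criteria restrict neither $\xi$, nor $v$, nor any horizontal derivative.

\begin{prop}\label{prop:par}
An admissible $U\in\rX_\gamma$ is parabolic if each column satisfies one of the following conditions.
\begin{enumerate}[(a)]
\item The $q_j$ are independent of $z$, and $\max_zT<e^{2\pi}\min_zT$.
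\item $R\le\Qth$, $\displaystyle\int_0^1\Bigl(\frac{|\dz T|}T+\frac{|\dz R|}R\Bigr)\rd z\le1$ and $\displaystyle\int_0^1\frac{g|\dz\Qm|}{RT}\,\rd z\le\frac15$.
\end{enumerate}
In (a), the constant $e^{2\pi}$ cannot be replaced by a larger one.
\end{prop}

\begin{thm}[Local strong well-posedness for large data]\label{thm:local}
Let $U_0\in\rX_\gamma$ be parabolic. There is a maximal $t_+(U_0)\in(0,\infty]$ such that, for each $\tau<t_+(U_0)$, system \eqref{eq:sys} has a strong solution on $[0,\tau]$ which starts at $U_0$ and stays parabolic. It is unique among strong solutions. All data sufficiently near $U_0$ in $\rX_\gamma$ have $t_+>\tau$, and the solution depends continuously on them in $\rC([0,\tau]\times\overline\Omega)$. If all $q_j$ are initially non-negative, they remain so.
\end{thm}

\begin{cor}\label{cor:finite}
Let $U^*$ be any admissible constant solution and $\tau<\infty$. There are $\eps_0,C>0$ such that $\eps:=\|U_0-U^*\|_{\rX_\gamma}\le\eps_0$ implies $t_+(U_0)>\tau$ and $\sup_{t\le\tau}\|U(t)-U^*\|_{\rX_\gamma}\le C\eps$.
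\end{cor}

The data of \cite{MZ} are small in $\rH^2$, with $\dt U|_{t=0}$ small in $\rH^1$. At $t=0$ the equations then give small bounds for $w$ in $\rL^6$ and for $\dz w$, $\Delta\Theta$ and $\rL_\rH v$ in $\rL^3$. So Corollary~\ref{cor:finite} applies to these data with $r=3$ and $s>6$, and by uniqueness it yields the more regular solutions of \cite{MZ}. It needs no condition on $\dt U|_{t=0}$: for every $\sigma>2$, all data in $\rH^{\sigma-1}(\T^2)\times\rH^\sigma_{\mathrm N}(\Omega)^6$ belong to $\rX_\gamma$ if $r$ is close to $2$.

For the infinite interval, consider a constant state
\[
U^*=(\xi^*,0,T^*,q_\rv^*,q_\rc^*,0),\qquad \xi^*,T^*>0,\quad q_\rv^*,q_\rc^*\ge0 .
\]
A star denotes evaluation at $U^*$. The profiles $p^*,\rho^*,\rho_\rd^*$ are multiples of $e^{-\beta z}$, where
\[
\beta=\frac{g\Qm^*}{R^*T^*}
\]
is the depth of the layer in scale heights. Let $\mathcal K=\{(p^*(z),T^*):0\le z\le1\}$, and define the rain operator
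\[
\cR\varphi=-\dz^2\varphi-\dz(V_\rr\varphi)+(\beta V_\rr+a_\rev^*-c_\rcr q_\rc^*)\varphi .
\]

\begin{asu}\label{asu}
One of the following holds.
\begin{enumerate}
\item[(U)] $q_\rc^*=0$ and $q_\rvs>q_\rv^*$ on $\mathcal K$.
\item[(S)] $q_\rc^*<q_\rac$ and $q_\rvs\equiv q_\rv^*$ near $\mathcal K$. Moreover, $q_\rv^*=0$ or $q_\rc^*>0$.
\end{enumerate}
\end{asu}

In both cases $U^*$ is an equilibrium. The cutoff regime of \cite{MZ} is (S) with $q_\rv^*=q_\rc^*=0$.

\begin{thm}[Global strong well-posedness and convergence]\label{thm:global}
Let $U^*$ satisfy Assumption~\ref{asu} and $\beta\le4\pi$. Suppose that one of the following holds.
\begin{enumerate}
\item[(R)] There are $a_0>0$ and a positive $\varphi\in\rC^2([0,1])$ with $\varphi'(0)=\varphi'(1)=0$ such that $\cR\varphi\ge a_0\varphi$ on $[0,\infty)\times\Omega$.
\item[(R$_0$)] $V_\rr\equiv0$, and \textup{(S)} holds with $q_\rv^*=q_\rc^*=0$.
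\end{enumerate}
Then there are $\eps_0,\eta,C>0$ with the following property. If $U_0\in\rX_\gamma$ has non-negative mixing ratios and $\eps:=\|U_0-U^*\|_{\rX_\gamma}\le\eps_0$, then $t_+(U_0)=\infty$ and
\[
\sup_{t\ge0}\|U(t)-U^*\|_{\rX_\gamma}\le C\eps .
\]
Moreover, $U(t)$ converges in $\rX_\gamma$ to a constant solution $U^\infty$ of \eqref{eq:sys}. Under \textup{(R)}, we have $q_\rr^\infty=0$ and
\[
\|U(t)-U^\infty\|_{\rX_\gamma}\le C\eps e^{-\eta t}\quad\text{for all }t\ge0 .
\]
\end{thm}

The choice $\varphi=1$ shows that (R) holds if $\inf(\beta V_\rr-\dz V_\rr+a_\rev^*)>c_\rcr q_\rc^*$. For $q_\rc^*=0$, the theorem therefore covers \emph{every constant fall speed $V_\rr\ge0$}. If $V_\rr=V_\rr(z)$, let $\Lambda$ be the principal Neumann eigenvalue of $\cR$. Its positive eigenfunction shows that $\Lambda>0$ implies (R). For the equilibria of \cite{MZ} with $g=1$, the condition on $\beta$ reads $T^*\ge1/(4\pi)$.

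\begin{prop}[Role of the hypotheses]\label{prop:sharp}\mbox{}
\begin{enumerate}[(a)]
\item For the normalized constants and under \textup{(R$_0$)}, there are constant data with $q_\rr<0$, arbitrarily near $U^*$, whose solutions blow up in finite time.
\item Let Assumption~\ref{asu} hold, $V_\rr=V_\rr(z)$ and $\Lambda<0$. There is $\delta>0$ such that no global strong solution with $q_j(0)\ge0$ and $\min q_\rr(0)>0$ satisfies $\sup_t\|U(t)-U^*\|_{\rX_\gamma}\le\delta$.
\item For the normalized constants and each $\beta>4\pi$, there are $\xi^*$ and arbitrarily large $T^*$ such that, with $g=\beta T^*$, the linearization of the dry system ($q_j\equiv0$) at $(\xi^*,0,T^*)$ has an exponentially growing mode.
\end{enumerate}
\end{prop}

In the cutoff regime, (b) applies to $V_\rr=ce^{2\beta z}$ for every $c>0$, since then $\cR1<0$. So smallness of $V_\rr$ cannot replace (R). The instability in (c) is proved for the linearized system only. For equilibria outside Theorem~\ref{thm:global}, such as those that touch saturation at a single height, our existence result is Corollary~\ref{cor:finite}.

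\section{Lagrangian coordinates}\label{sec:coord}
\noindent
Our product estimates rest on
\begin{equation}\label{eq:prod}
\|\phi\psi\|_r\le\|\phi\|_{\rL^r_\rH\rL^\infty_z}\|\psi\|_{\rL^\infty_\rH\rL^r_z},\qquad
\rW^{1,r}(\Omega)\hookrightarrow\rL^r_\rH\rL^\infty_z\cap\rL^\infty_\rH\rL^r_z ,
\end{equation}
where the embedding uses $r>2$. Let
\[
\rY=\{\phi\in\rC(\overline\Omega):\nabla\phi\in\rC(\T^2;\rL^r(0,1))^3\}.
\]
We can choose $\sigma$ with $2/r<\sigma<1-2/s$. Then $\mathrm B^{1-2/s}_{rs}(\Omega)\hookrightarrow\rW^{\sigma,r}(\T^2;\rL^r(0,1))\hookrightarrow\rC(\T^2;\rL^r(0,1))$, so that
\begin{equation}\label{eq:emb}
\rW^{2,r}(\Omega)\hookrightarrow\mathrm B^{2-2/s}_{rs}(\Omega)\hookrightarrow\rY .
\end{equation}
The first embedding is compact.

The space $\rY$ is a Banach algebra on which vertical integration is bounded and smooth functions act smoothly. Hence $\hat B$ is a smooth $\rY$-valued function of admissible $\Theta\in\rY^4$. By \eqref{eq:prod}, elements of $\rY$ are multipliers on $\rW^{1,r}(\Omega)$. The derivative $D\hat B(\Theta)$ is built from such multipliers and vertical integrations. It is therefore bounded on $\rL^r$ and on $\rW^{1,r}$, with locally Lipschitz dependence on $\Theta$. For $\tilde U=(\tilde\xi,\tilde v,\tilde\Theta)$ define
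\begin{equation}\label{eq:b}
(\mathbf b\tilde U)_{il}=\int_0^1\bigl(\hat B\,\partial_l\tilde v_i+v_i\,D\hat B(\Theta)[\partial_l\tilde\Theta]\bigr)\rd z,\qquad i,l\in\{1,2\}.
\end{equation}
Then $\mathbf b=\mathbf b(U)\colon\rX_1\to\rW^{1,r}(\T^2)^{2\times2}$ is bounded and locally Lipschitz in $U\in\rX_\gamma$, and $\mathbf b(U)U=\nH b$. In particular, $b\in\rL^s(0,\tau;\rW^{2,r}(\T^2))$ for a strong solution.

\begin{lem}\label{lem:flow}
For a strong solution, the flow defined by $\dt X=b(t,X)$, $X(0)=\mathrm{id}$, satisfies
\begin{equation}\label{eq:X}
X-\mathrm{id}\in\rW^{1,s}(0,\tau;\rW^{2,r}(\T^2))^2,\qquad \det F>0,\quad\text{where }F=\nH X,
\end{equation}
and $\xi\circ X\in\rW^{1,s}(0,\tau;\rW^{1,r}(\T^2))$. Any $X$ with \eqref{eq:X} is a family of $\rC^1$-diffeomorphisms of $\T^2$, and composition with $X^{\pm1}$ preserves \eqref{eq:class}. At a fixed time these compositions are bounded on $\rX_0$, $\rX_1$ and $\rX_\gamma$, in terms of $\|F\|_{\rW^{1,r}}$ and $\min\det F$.
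\end{lem}

\begin{proof}
Since $\rW^{2,r}(\T^2)\hookrightarrow\rC^1$, the flow exists and $\det F>0$. Differentiating its equation twice in $x$ and using Gronwall's inequality gives \eqref{eq:X}. The averaged continuity equation gives $\xi\circ X=\xi(0)/\det F$.

Under \eqref{eq:X}, $X(t)$ is a local diffeomorphism homotopic to the identity. It is thus a covering of degree one, hence a diffeomorphism, and its inverse has the same regularity. The bounds on $\rX_0$, $\rX_1$ and the classes \eqref{eq:class} follow from the chain rule, where $\nH^2X\cdot(\nH\phi)\circ X$ is estimated by \eqref{eq:prod}. Interpolation gives the bound on $\rX_\gamma$.
\end{proof}

\section{Lagrangian formulation of the model}\label{sec:lag}
\noindent
We keep the same letters for the unknowns composed with $X$. The operators $\Div_F$, $\Delta_F$ and $\rL_F$ arise from $\divH$, $\Delta$ and $\rL_\rH$ on replacing $\nH$ by $\nabla_F=F^{-\top}\nH$. The vertical operations $\hat B,\cW,\cE,\cN$ keep their form. Regarding $p$ as a function of $(\xi,\Theta)$, set
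\begin{align*}
\mathbf p\tilde U&=Dp(\xi,\Theta)[\nabla_F\tilde\xi,\nabla_F\tilde\Theta],\\
\mathbf w\tilde U&=w_1[\Delta_F\tilde\Theta]+\cW[-\Div_F\tilde v,\;g\rho\Div_F\tilde v+\dz v\cdot\mathbf p\tilde U].
\end{align*}
Then $\mathbf pU=\nabla_Fp$ and $w=\mathbf wU+w_1[f]$. Define
\[
\bA(F,U)\tilde U=\begin{pmatrix}
\xi\operatorname{tr}\bigl((\mathbf b\tilde U)F^{-1}\bigr)\\[2pt]
(v-b)\cdot\nabla_F\tilde v+(\mathbf w\tilde U)\dz v-\rho^{-1}(\rL_F\tilde v-\mathbf p\tilde U)\\[2pt]
(v-b)\cdot\nabla_F\tilde\Theta+\cE\mathbf w\tilde U+(\Gamma-1)T\Div_F\tilde v\,e_1-\cD\Delta_F\tilde\Theta
\end{pmatrix}
\]
and
\[
\bS(t,X,U)=\bigl(0,\;(\Qm^{-1}q_\rr V_\rr-w_1[f])\dz v,\;\cN f\bigr),
\]
with $V_\rr$ evaluated at $(t,X,z)$. By Lemmas~\ref{lem:rich} and~\ref{lem:flow}, strong solutions correspond bijectively to solutions of
\begin{equation}\label{eq:lag}
\begin{gathered}
\dt X=b,\qquad \dt F=\mathbf b(U)U,\qquad \dt U+\bA(F,U)U=\bS(t,X,U),\\
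(X,F,U)(0)=(\mathrm{id},I,U_0),
\end{gathered}
\end{equation}
with $\det F>0$ and admissible $U\in\E_1:=\rW^{1,s}(0,\tau;\rX_0)\cap\rL^s(0,\tau;\rX_1)$. Here $F$ is treated as an independent unknown; the first two equations force $F=\nH X$.

\begin{lem}\label{lem:lip}
Let $F$ range over $\rW^{1,r}(\T^2)^{2\times2}$ with $\det F>0$, and $U$ over the admissible elements of $\rX_\gamma$. The operators $\bA\colon\rX_1\to\rX_0$ and $\mathbf w\colon\rX_1\to\rL^r_\rH\rW^{1,r}_z$ are bounded and locally Lipschitz in $(F,U)$. The operators $\bA$, $\mathbf w$ and $\mathbf b$ vanish on constants. The maps $f$ and $\bS$, with values in $\rL^r(\Omega)^4$ and $\rX_0$, are locally Lipschitz in $(t,X-\mathrm{id},U)\in\R_+\times\rW^{1,r}(\T^2)^2\times\rX_\gamma$, with constants uniform in $(t,X)$.
\end{lem}

\begin{proof}
The operator $\cW$ maps $\rL^r\times\rL^r$ into $\rL^r_\rH\rW^{1,r}_z$ and depends smoothly on $\Gamma p\in\rC(\overline\Omega)$. In $p$, the variable $\Theta$ occurs only under vertical integrals. Hence
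\[
\|\mathbf p\tilde U\|_{\rL^r_\rH\rL^\infty_z}\le C\|\nH(\tilde\xi,\tilde\Theta)\|_r .
\]
In $\mathbf w$, $f$, $\bS$ and the last two rows of $\bA$, the only products of two possibly unbounded factors are $\dz v\cdot\mathbf p\tilde U$, products of $\nH F^{-1}$ with $\nH(\tilde v,\tilde\Theta)$, and products of a value of $\cW$ with $\dz(v,\Theta)$. All three are controlled by \eqref{eq:prod} and \eqref{eq:emb}. The remaining coefficients, including the positive parts, $q_\rvs$, $V_\rr$ and $\dz V_\rr$, are locally Lipschitz with values in $\rL^\infty$. The first row of $\bA$ is covered by \eqref{eq:b}, since $\rW^{1,r}(\T^2)$ is an algebra. Multilinearity now gives the Lipschitz bounds. Finally, $\tilde U$ enters only through its derivatives.
\end{proof}

\section{Linear theory}\label{sec:lin}
\noindent
We begin with the column operator. Let primes denote $\dz$, and let $(w,\Pi)$ be the solution of \eqref{eq:W} with $w=w_1[k]$. Since $(\Gamma-1)/\Gamma=R/c_\nu$,
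\begin{equation}\label{eq:N}
(\cN k)_T=\frac{\kappa k_T-R_\rv Tk_\rv}{c_\nu}+\frac{RT\Pi}{c_\nu p}-wT',\qquad (\cN k)_j=k_j-wq_j' .
\end{equation}
The map $k\mapsto(w,\Pi)$ is compact from $\rL^r(0,1)^4$ to $\rC([0,1])^2$. Thus
\[
\cN(x)=a(x,\cdot)+K(x),
\]
where $a$ is a continuous triangular matrix with diagonal $(\kappa/c_\nu,1,1,1)$ and $K(x)$ is compact. By \eqref{eq:emb}, both parts are norm continuous in $(x,U)$. In particular, the parabolic states form an open subset of $\rX_\gamma$.

\begin{proof}[Proof of Proposition~\ref{prop:par}]
Suppose that a spectral value $\zeta$ of $\cN(x)$ has $\re\zeta\le0$. Since $\zeta-a$ is invertible, $\zeta$ is an eigenvalue, say $\cN k=\zeta k$ with $k\ne0$. Put
\[
\alpha=\frac1{1-\zeta},\qquad \alpha_T=\frac1{1-\zeta c_\nu/\kappa},\qquad \chi=\frac{\Qth+\alpha_TR}{c_\nu}.
\]
Then $|\alpha-\frac12|\le\frac12$, $|\alpha_T-\frac12|\le\frac12$ and $0<|\chi|\le1$. By \eqref{eq:N},
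\begin{equation}\label{eq:k}
k_j=\alpha wq_j',\qquad \frac{\kappa k_T}{c_\nu T}=\alpha_T\Bigl(\frac{R_\rv k_\rv}{c_\nu}-\frac{R\Pi}{c_\nu p}+\frac{wT'}T\Bigr).
\end{equation}
Inserting this into \eqref{eq:W} gives
\[
w'=\Phi'w-\frac{\chi\Pi}p,\qquad \Pi'=-\alpha g\rho_\rd\Qm'w,\qquad\text{where }\Phi(z)=\int_0^z\Bigl(\alpha_T\frac{T'}T+\alpha\chi\frac{R'}R\Bigr).
\]
If $\Pi\equiv0$, then $w=0$ and $k=0$. So we may assume $\max|\Pi|=\Pi(z_0)=1$ for some $z_0$. The boundary conditions give
\begin{equation}\label{eq:zero}
w(z)=-e^{\Phi(z)}\int_0^ze^{-\Phi}\frac{\chi\Pi}p,\qquad \int_0^1e^{-\Phi}\frac{\chi\Pi}p=0 .
\end{equation}
The last identity is impossible if the integrand is nonzero and its argument stays in an interval of length less than $\pi$.

In case (a), $\Pi$, $\chi$ and $\alpha_T$ are constant, and $\Phi=\alpha_T\log(T/T(0))$. Since $|\operatorname{Im}\alpha_T|\le\frac12$, the argument varies by less than $\pi$.

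In case (b), $\Phi$ has total variation at most $1$. As $p$ decreases, \eqref{eq:zero} gives $|w|\le e/p$. Hence $|\Pi'|\le eg|\Qm'|/(RT)$ and $|\Pi-1|\le e/5$. Also $|\arg\chi|\le\arcsin\frac R{2\Qth+R}\le\arcsin\frac13$. So the argument varies by at most $1+2\arcsin\frac13+2\arcsin\frac e5<2.9<\pi$.

For optimality, take $q_j=0$ and $p(0)=1$. Reading \eqref{eq:zero} and \eqref{eq:k} backwards with $\Pi=1$ shows that each zero of $H(\alpha_T)=\int_0^1T^{-\alpha_T}p^{-1}$ in the disc $|\alpha_T-\frac12|<\frac12$ yields an eigenvalue with $\re\zeta<0$. Given $\ell>2\pi$, let $T=1$ on $(0,z_1)$ and $T=e^\ell$ on $(z_1,1)$. By continuity there is $z_1$ with $\int_{z_1}^1p^{-1}=e^{\ell/2}\int_0^{z_1}p^{-1}$. Then $H$ vanishes at the point $\frac12+i\pi/\ell$ of the disc. By Hurwitz's theorem, a zero persists for smooth monotone approximations of $T$ that are constant near $z=0,1$.
\end{proof}

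We use the following known facts; see \cite[Sections~4 and~5]{DHP} and \cite[Chapters~3, 4 and~6]{PS}. A second-order system on a torus with continuous coefficients has maximal $\rL^s$-regularity in $\rL^r$, after a shift, if its principal symbol has spectrum in the open right half-plane. This also holds for functions with values in $\rL^r(0,1)$. Maximal regularity after a shift is stable under perturbations of relative bound zero, and it implies that the semigroup is analytic. No shift is needed on $\R_+$ if the semigroup decays exponentially. By even reflection in $z$, the first fact applies to the local Neumann problems below.

\begin{lem}\label{lem:mr}
Let $U$ be parabolic and $F$ as in Lemma~\ref{lem:lip}. Then $\bA(F,U)$, with domain $\rX_1$, has maximal $\rL^s$-regularity in $\rX_0$ after a shift.
\end{lem}

\begin{proof}
Let $\Delta_0=\Delta'+\dz^2$ be the principal part of $\Delta_F$. We first treat $-\cN\Delta_0$. Write $\|\cdot\|$ for the norm of $\rL^s(\R_+;\rL^r(\Omega))$, and put $\tn\phi=\omega\|\phi\|+\|\dt\phi\|+\|\nabla^2\phi\|$. We claim that
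\begin{equation}\label{eq:apriori}
\tn\phi\le C\|h\|,\qquad h=(\dt+\omega-\cN\Delta_0)\phi,
\end{equation}
for all large $\omega$ and all $\phi\in\E^4$ on $\R_+$ with $\phi(0)=0$, where $C$ is independent of $\omega$.

\smallskip\noindent\textbf{Step 1.} \emph{Coefficients frozen in $x$.}
Maximal regularity of $-a\Delta_0$ gives
\begin{equation}\label{eq:a}
\tn\phi\le C(\|h\|+\|K\Delta_0\phi\|).
\end{equation}
For $\re\zeta>0$, let $S_\zeta=(\dt+\omega-\zeta\Delta')^{-1}$ be the solution operator of the scalar horizontal heat equation with zero initial value. It is holomorphic in $\zeta$ and commutes with bounded operators on $\rL^r(0,1)^4$. Choose a circle $\mathcal C$ in the open right half-plane around the spectrum of $\cN$. Then $\Delta'S_\zeta$ is bounded uniformly in $\zeta\in\mathcal C$ and large $\omega$. Since
\[
h+\cN\dz^2\phi=(\dt+\omega-\zeta\Delta')\phi+(\zeta-\cN)\Delta'\phi,
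\]
Cauchy's theorem yields
\[
\phi=\frac1{2\pi i}\oint_{\mathcal C}S_\zeta(\zeta-\cN)^{-1}(h+\cN\dz^2\phi)\,\rd\zeta .
\]
Applying $K\Delta'$, we obtain
\[
\|K\Delta_0\phi\|\le C\|h\|+\|K\dz^2\phi\|+C\sup_{\zeta\in\mathcal C}\|K(\zeta-\cN)^{-1}\mathcal N\dz^2\phi\| .
\]
For each compact operator $K_1$ on $\rL^r(0,1)^4$ and each $\delta>0$,
\[
\|K_1\psi''\|_r\le\delta\|\psi''\|_r+C_\delta\|\psi\|_r .
\]
Indeed, if $\|\psi_n''\|_r=1$ and $\|\psi_n\|_r\to0$, then $\psi_n''\rightharpoonup0$ and so $K_1\psi_n''\to0$. The inequality is uniform on norm compact sets of such operators. Therefore $\|K\Delta_0\phi\|\le C\|h\|+\delta\|\dz^2\phi\|+C_\delta\|\phi\|$. Taking $\delta$ small and then $\omega$ large in \eqref{eq:a} proves \eqref{eq:apriori}.

\smallskip\noindent\textbf{Step 2.} \emph{Variable coefficients and solvability.}
Estimate \eqref{eq:apriori} persists under small perturbations of the coefficients in operator norm. So it holds if $\phi$ is supported near one column. A partition of unity in $x$ commutes with $\cN$, and its commutators with $\Delta_0$ are bounded by $C\omega^{-1/2}\tn\phi$. This proves \eqref{eq:apriori} in general.

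The same argument applies to $(1-\theta)I+\theta\cN$ for $0\le\theta\le1$, and the constants are uniform by compactness. The problem is solvable for $\theta=0$, hence for $\theta=1$ by the method of continuity.

\smallskip\noindent\textbf{Step 3.} \emph{The full operator.}
Keep the first row of $\bA$, and replace the other two by
\[
-\rho^{-1}\rL_F^0\tilde v+w_1[\Delta_0\tilde\Theta]\dz v\qquad\text{and}\qquad-\cN\Delta_0\tilde\Theta,
\]
where $\rL_F^0$ is the principal part of $\rL_F$. The symbol of $-\rL_F^0$ is positive definite because $\mu>0$ and $2\mu+\lambda>0$. The resulting system is triangular: we solve for $\tilde\Theta$, then for $\tilde v$, and then integrate the equation for $\tilde\xi$. By the proof of Lemma~\ref{lem:lip}, the omitted terms are bounded from $\rW^{1,r}(\T^2)\times\rY^6$ to $\rX_0$. By the compactness in \eqref{eq:emb}, they have relative bound zero.
\end{proof}

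Constant admissible states are parabolic by Proposition~\ref{prop:par}(a). We now study $\bA_*=\bA(I,U^*)$ for $U^*$ as in Theorem~\ref{thm:global}.

\begin{lem}\label{lem:spec}
Let $\beta\le4\pi$. Then $0$ is a semisimple eigenvalue of $\bA_*$ whose eigenspace consists of the constants. The rest of the spectrum lies in $\{\re\zeta\ge\eta_0\}$ for some $\eta_0>0$.
\end{lem}

\begin{proof}
Write $\tilde U=(\tilde\xi,V,\tilde\Theta)$, and evaluate all coefficients at $U^*$.

\smallskip\noindent\textbf{Step 1.} \emph{Discreteness.}
Let $\langle\psi\rangle=\int_0^1\hat B^*\psi\,\rd z$ and $\re\zeta>-\langle p^*\rangle/(2\mu+\lambda)$. We claim that
\begin{equation}\label{eq:fred}
\|\tilde U\|_{\rX_1}\le C_\zeta\bigl(\|(\zeta+\bA_*)\tilde U\|_{\rX_0}+\|\tilde\xi\|_r+\|(V,\tilde\Theta)\|_{\rW^{1,r}}\bigr).
\end{equation}
Call a quantity controlled if its $\rL^r$-norm obeys this bound. The third row of $\bA_*$ does not contain $\tilde\xi$, and $\cN$ is invertible. So $\Delta\tilde\Theta$ is controlled. By the second row, $-\rL_\rH V+(p^*/\xi^*)\nH\tilde\xi$ is controlled. We apply $\langle\cdot\rangle$, use $\langle\dz^2V\rangle=\beta\langle\dz V\rangle$, and project onto gradients in $\rL^r(\T^2)^2$. This controls
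\[
-(2\mu+\lambda)\nH\divH\langle V\rangle+\frac{\langle p^*\rangle}{\xi^*}\nH\tilde\xi .
\]
The first row controls $\zeta\nH\tilde\xi+\xi^*\nH\divH\langle V\rangle$. Hence $(\langle p^*\rangle+(2\mu+\lambda)\zeta)\nH\tilde\xi$ is controlled, and then so is $\rL_\rH V$. Elliptic regularity gives \eqref{eq:fred}.

The last two norms in \eqref{eq:fred} are compact on $\rX_1$. So $\zeta+\bA_*$ is semi-Fredholm on this half-plane. It is invertible for large $\zeta$, hence Fredholm of index zero throughout. By the analytic Fredholm theorem, the spectrum of $-\bA_*$ there consists of isolated eigenvalues of finite algebraic multiplicity. Since the semigroup is analytic, only finitely many lie near the closed right half-plane. It remains to show that
\begin{equation}\label{eq:claim}
\text{if $\re\zeta\ge0$ and $(\zeta+\bA_*)\tilde U$ is constant, then $\tilde U$ is constant.}
\end{equation}
Indeed, this excludes both nonzero eigenvalues with $\re\zeta\ge0$ and Jordan chains at $0$. As $\bA_*$ commutes with horizontal averaging, two cases suffice.

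\smallskip\noindent\textbf{Step 2.} \emph{Functions of $z$ alone.}
Each $\zeta\tilde q_j-\tilde q_j''$ is constant. Testing with $\tilde q_j$ minus its mean shows that $\tilde q_j$ is constant. In \eqref{eq:N} with $k=\tilde\Theta''$, the function $\Pi$ is then constant, and it vanishes because $\int_0^1\tilde T''=0$. So $\zeta\tilde T-\kappa\tilde T''/c_\nu$ is constant, and therefore $\tilde T$ is constant. The same argument with the weight $\rho^*$ applies to $\zeta V-\mu V''/\rho^*$.

\smallskip\noindent\textbf{Step 3.} \emph{Functions with zero horizontal mean.}
Now $(\zeta+\bA_*)\tilde U=0$, and $\zeta\tilde q_j=\Delta\tilde q_j$ gives $\tilde q_j=0$. Let
\[
\vartheta=\tilde T/T^*,\qquad \phi=Dp[\tilde\xi,\tilde\Theta]/p^*,\qquad \varrho=\phi-\vartheta
\]
be the relative perturbations of temperature, pressure and density. Then $\dz\phi=\beta\vartheta$ and $\tilde\xi=\int_0^1\rho_\rd^*\varrho\,\rd z$, so $\phi$ determines $(\tilde\xi,\tilde T)$. Put $W=\mathbf w\tilde U$, $D=\divH V+\dz W$ and $\kappa_0=\kappa/\Qth$. The eigenvalue problem is equivalent to
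\begin{equation}\label{eq:ev}
\begin{gathered}
\zeta\rho^*V-\rL_\rH V+p^*\nH\phi=0,\qquad \zeta\vartheta+(\Gamma-1)D=\kappa_0\Delta\vartheta,\\
E:=\zeta\varrho+D-\beta W=0,\qquad W|_{z=0,1}=0 .
\end{gathered}
\end{equation}
To see this, note that \eqref{eq:W} reads $\Gamma D=\kappa_0\Delta\vartheta-\Pi/p^*$ and $\dz\Pi=\beta p^*\divH V$. Given the temperature equation, the first relation says $\Pi/p^*=\zeta\vartheta-D$. Then $E=\zeta\phi-\beta W-\Pi/p^*$, and the second relation says $\dz E=0$. The equation for $\tilde\xi$ says $\int_0^1\rho_\rd^*E\,\rd z=0$.

Let $(V_1,\phi_1)$ be test functions, with $\vartheta_1=\dz\phi_1/\beta$ and $\varrho_1=\phi_1-\vartheta_1$. We test the three equations in \eqref{eq:ev} with $V_1$, $p^*\vartheta_1/(\Gamma-1)$ and $p^*\varrho_1$, and add. The terms with $W$ cancel because $\dz(p^*\phi_1)=-\beta p^*\varrho_1$. With bars denoting complex conjugates, we obtain
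\begin{equation}\label{eq:weak}
\begin{aligned}
0={}&\zeta\int_\Omega\Bigl(\rho^*V\cdot\bar V_1+p^*\varrho\bar\varrho_1+\frac{p^*\vartheta\bar\vartheta_1}{\Gamma-1}\Bigr)+\int_\Omega p^*(\bar\phi_1\divH V-\phi\divH\bar V_1)\\
&+\int_\Omega\bigl(\mu\nabla V:\nabla\bar V_1+(\mu+\lambda)\divH V\divH\bar V_1\bigr)+\frac\kappa R\int_\Omega\nabla\vartheta\cdot\nabla(p^*\bar\vartheta_1).
\end{aligned}
\end{equation}
Take $(V_1,\phi_1)=(V,\phi)$. The first term has non-negative real part, and the second is purely imaginary. The third is at least $\min\{\mu,2\mu+\lambda\}\|\nabla V\|_2^2$. For the fourth, the horizontal Poincar\'e inequality gives
\begin{align*}
\re\int_\Omega\nabla\vartheta\cdot\nabla(p^*\bar\vartheta)&=\int_\Omega p^*\Bigl(\Bigl|\dz\vartheta-\frac\beta2\vartheta\Bigr|^2+|\nH\vartheta|^2-\frac{\beta^2}4|\vartheta|^2\Bigr)\\
&\ge\Bigl(4\pi^2-\frac{\beta^2}4\Bigr)\int_\Omega p^*|\vartheta|^2\ge0 .
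\end{align*}
Hence $V=0$. Then \eqref{eq:ev} gives $\nH\phi=0$, so $\phi=0$ and $\tilde U=0$. This proves \eqref{eq:claim}.
\end{proof}

Let $\bP$ be the spectral projection onto the constants and $\bP^\perp=I-\bP$. For $0<\eta<\eta_0$ and $\tilde U\in\E_1$, put
\begin{align*}
M_\tau(\tilde U)={}&\|e^{\eta t}\dt\tilde U\|_{\rL^s(0,\tau;\rX_0)}+\|e^{\eta t}\bP^\perp\tilde U\|_{\rL^s(0,\tau;\rX_1)}\\
&+\sup_{t\le\tau}\bigl(e^{\eta t}\|\bP^\perp\tilde U(t)\|_{\rX_\gamma}+|\bP\tilde U(t)|\bigr).
\end{align*}
By Lemmas~\ref{lem:mr} and~\ref{lem:spec}, $\bA_*-\eta$ has maximal regularity on $\R_+$ in the range of $\bP^\perp$. Moreover, $\dt\bP\tilde U=\bP(\dt+\bA_*)\tilde U$. Extending the forcing by zero beyond $\tau$, we obtain
\begin{equation}\label{eq:lin}
M_\tau(\tilde U)\le C\bigl(\|\tilde U(0)\|_{\rX_\gamma}+\|e^{\eta t}(\dt+\bA_*)\tilde U\|_{\rL^s(0,\tau;\rX_0)}\bigr),
\end{equation}
with $C$ \emph{independent of $\tau$}.

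\section{Nonlinear estimates}\label{sec:nonlin}
\noindent
The phase changes are handled by the following scalar estimate in Eulerian coordinates.

\begin{lem}\label{lem:scalar}
Given $a_0,d_0>0$, there are $m\ge r$ and $C>0$, depending only on $a_0,d_0,r,s$, with the following property. Let $u$ be the velocity of a strong solution, $|d|\le d_0$ and $h\in\rL^s(0,\tau;\rL^r(\Omega))$. If $y\in\E$ satisfies
\[
\Dt y-\Delta y-d\,\dz y+(a_0+h)y\le0\quad\text{a.e. on }\{y>0\},
\]
then
\[
\|y^+(t)\|_m\le\|y^+(0)\|_m\exp\Bigl(-\frac{a_0t}2+C\int_0^t\bigl(\|h\|_r^s+\|\Div u\|_r^s\bigr)\Bigr).
\]
\end{lem}

\begin{proof}
Take $m=\max\{r,4d_0^2/a_0\}$. Put $\psi=(y^+)^{m/2}$ and $h_0=|h|+|\Div u|$. We multiply by the bounded function $(y^+)^{m-1}$ and integrate the diffusion and transport terms by parts. Since $4(m-1)/m^2\ge2/m$,
\[
\frac1m\frac{\rd}{\rd t}\|\psi\|_2^2+\frac2m\|\nabla\psi\|_2^2+a_0\|\psi\|_2^2\le\frac{2d_0}m\|\psi\|_2\|\nabla\psi\|_2+\int_\Omega h_0\psi^2 .
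\]
The first term on the right is at most $\frac1m\|\nabla\psi\|_2^2+\frac{a_0}4\|\psi\|_2^2$. Since $2r/(2r-3)<s$, the inequalities of Gagliardo--Nirenberg and Young give
\[
\int_\Omega h_0\psi^2\le C\|h_0\|_r\|\psi\|_2^{2-3/r}\|\psi\|_{\rH^1}^{3/r}\le\frac1m\|\nabla\psi\|_2^2+\Bigl(\frac{a_0}4+C\|h_0\|_r^s\Bigr)\|\psi\|_2^2 .
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{cor}\label{cor:pos}
A strong solution whose mixing ratios are initially non-negative keeps this property.
\end{cor}

\begin{proof}
We apply Lemma~\ref{lem:scalar} successively to $y=-q_\rr$, $-q_\rc$ and $-q_\rv$, in each case with $y^+(0)=0$. First, $f_\rr=V_\rr\dz q_\rr+h_\rr q_\rr+S_\rac$ with $h_\rr\in\rL^\infty(0,\tau;\rL^r)$ and $S_\rac\ge0$. Next, on $\{q_\rc<0\}$ we have $f_\rc\ge(c_\rcd(q_\rv-q_\rvs)-c_\rcr q_\rr)q_\rc$. Finally, on $\{q_\rv<0\}$ we have $f_\rv=a_\rev q_\rr+c_\rcd(q_\rvs-q_\rv)q_\rc\ge0$.
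\end{proof}

For the rest of this section let Assumption~\ref{asu} hold. Put $y=q_\rc$ in case (U) and $y=q_\rv-q_\rv^*$ in case (S). Consider a solution of \eqref{eq:lag} on $[0,\tau]$ with $q_j\ge0$ and
\begin{equation}\label{eq:near}
\|U(t)-U^*\|_{\rX_\gamma}+\|F(t)-I\|_{\rW^{1,r}}\le\delta ,
\end{equation}
where $\delta$ is small. The constants below do not depend on $\tau$ or $\delta$. Eulerian and Lagrangian Lebesgue norms are comparable by \eqref{eq:near}.

We have $S_\rac=0$, $|S_\rcd|\le C|y|$ and $|S_\rev|+|S_\rcr|\le Cq_\rr$. Estimating the sedimentation terms by \eqref{eq:prod} gives
\begin{equation}\label{eq:S}
\|\bS\|_{\rX_0}\le C\bigl(\|y\|_r+\|q_\rr\|_{\rW^{1,r}}\bigr).
\end{equation}
For positive $\varphi\in\rC^2([0,1])$ with $\varphi'(0)=\varphi'(1)=0$, the Eulerian function $\hat q=q_\rr/\varphi$ lies in $\E$ and solves
\begin{equation}\label{eq:rain}
\Dt\hat q-\Delta\hat q-d\,\dz\hat q+\Bigl(\frac{\cR\varphi}\varphi+h\Bigr)\hat q=0,
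\end{equation}
where
\[
d=V_\rr+\frac{2\varphi'}\varphi,\qquad h=\frac{w\varphi'}\varphi-V_\rr\dz\log\frac{\rho_\rd}{\rho_\rd^*}+a_\rev-a_\rev^*-c_\rcr(q_\rc-q_\rc^*).
\]
Since $f$ vanishes at $U^*$ and $w=\mathbf w(U-U^*)+w_1[f]$, Lemma~\ref{lem:lip} gives
\begin{equation}\label{eq:coef}
\|u\|_r+\|\Div u\|_r+\|h\|_r\le C\|U-U^*\|_{\rX_1}.
\end{equation}

\begin{prop}\label{prop:decay}
There are $\delta,a_1,C>0$ with the following property. Suppose that \eqref{eq:near} holds and
\begin{equation}\label{eq:avg}
\int_0^t\|U-U^*\|_{\rX_1}^s\le\delta^s(1+t)\quad\text{for }t\le\tau .
\end{equation}
Then $\|y(t)\|_r\le C\eps e^{-a_1t}$ on $[0,\tau]$, where $\eps=\|U_0-U^*\|_{\rX_\gamma}$. Under \textup{(R)}, the same bound holds for $q_\rr$.
\end{prop}

\begin{proof}
In case (U), $y\ge0$ and $\Dt y-\Delta y\le-c_\rcd(q_\rvs-q_\rv)y$, where $q_\rvs-q_\rv$ has a positive lower bound. In case (S), $\Dt y-\Delta y\le-c_\rcn q_\rcn y$ on $\{y>0\}$. The set $\{y<0\}$ is empty if $q_\rv^*=0$. Otherwise $q_\rc\ge q_\rc^*/2>0$, and on this set $(\Dt-\Delta)(-y)\le-\frac12c_\rcd q_\rc^*(-y)$.

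So Lemma~\ref{lem:scalar} applies to $\pm y$ with a fixed $a_0>0$. Under (R) it also applies to $\hat q$, by \eqref{eq:rain}, after decreasing $a_0$ if necessary. By \eqref{eq:coef} and \eqref{eq:avg}, the exponent in the lemma is at most
\[
-\frac{a_0t}2+C\delta^s(1+t)\le1-\frac{a_0t}4
\]
for small $\delta$. The initial values are bounded by $C\eps$ in $\rL^\infty$, and $m\ge r$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}
\noindent
We use \cite[Theorem~5.1.1]{PS} in the following form. Let $Z_1\hookrightarrow Z_0$ be densely embedded Banach spaces and let $\mathcal O\subset(Z_0,Z_1)_{1-1/s,s}$ be open. Let $(A,G)\colon\mathcal O\to\mathcal L(Z_1,Z_0)\times Z_0$ be locally Lipschitz, and let $A(\mathsf z_0)$ have maximal $\rL^s$-regularity after a shift. Then there are $\tau>0$ and a ball around $\mathsf z_0$ such that, for data in this ball, $\dot{\mathsf z}+A(\mathsf z)\mathsf z=G(\mathsf z)$ has a unique $\mathcal O$-valued solution in $\rW^{1,s}(0,\tau;Z_0)\cap\rL^s(0,\tau;Z_1)$. The solution depends Lipschitz continuously on the data.

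\begin{proof}[Proof of Theorem~\ref{thm:local} and Corollary~\ref{cor:finite}]
Extend $V_\rr$ evenly in $t$, and regard \eqref{eq:lag} as an autonomous system for $\mathsf z=(t,X-\mathrm{id},F,U)$ in
\[
Z_i=\R\times\rW^{1,r}(\T^2)^2\times\rW^{1,r}(\T^2)^{2\times2}\times\rX_i,\qquad i=0,1 .
\]
Thus $A(\mathsf z)\tilde{\mathsf z}=(0,0,-\mathbf b\tilde U,\bA\tilde U)$ and $G=(1,b,0,\bS)$. Let $\mathcal O$ be the open set on which $\det F>0$ and $U$ is parabolic. The Lipschitz conditions hold by Section~\ref{sec:coord} and Lemma~\ref{lem:lip}. Maximal regularity on $\mathcal O$ follows from Lemma~\ref{lem:mr}, since the three extra components are obtained by integration in time.

The quoted theorem yields a unique maximal solution in $\mathcal O$. Its orbit over $[0,\tau]$, $\tau<t_+$, is compact, so the local existence time is uniform near it. Finitely many applications of the theorem give existence on $[0,\tau]$ and Lipschitz dependence for nearby data. Lemma~\ref{lem:flow} transfers existence to Eulerian coordinates, and uniform convergence of $X$ and $U$ gives the stated continuous dependence. Any other strong solution also solves \eqref{eq:lag}. Since $\mathcal O$ is open, it cannot branch off from ours before $t_+$. Non-negativity is Corollary~\ref{cor:pos}.

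An admissible constant solution is parabolic and has $t_+=\infty$. Lipschitz dependence in $\E_1$ and Lemma~\ref{lem:flow} therefore give Corollary~\ref{cor:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Fix $\delta$ and $a_1$ as in Proposition~\ref{prop:decay}, with $\delta$ so small that the closed set \eqref{eq:near} lies in $\mathcal O$ and $\bA$, $\mathbf b$ are Lipschitz on it. Fix $0<\eta<\min\{\eta_0,a_1\}$. Let $(X,F,U)$ be the maximal solution of \eqref{eq:lag}. Its mixing ratios are non-negative.

\smallskip\noindent\textbf{Step 1.} \emph{A uniform bound under \textup{(R)}.}
The function $M(\tau)=M_\tau(U-U^*)$ is continuous on $[0,t_+)$, and $M(0)\le C\eps$. Suppose that $M=M(\tau)\le\delta_1$, with $\delta_1$ small. Since $\mathbf b$ vanishes on constants,
\[
\|F(t)-I\|_{\rW^{1,r}}\le C\int_0^t\|\bP^\perp U\|_{\rX_1}\le CM .
\]
Hence \eqref{eq:near} and \eqref{eq:avg} hold. Since $\bA$ vanishes on constants,
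\begin{equation}\label{eq:pert}
(\dt+\bA_*)(U-U^*)=\bigl(\bA_*-\bA(F,U)\bigr)\bP^\perp U+\bS .
\end{equation}
The first term on the right is bounded in $\rX_0$ by $CM\|\bP^\perp U\|_{\rX_1}$. For every $\theta>0$, interpolation in \eqref{eq:S} and Proposition~\ref{prop:decay} give
\[
\|\bS\|_{\rX_0}\le\theta\|\bP^\perp U\|_{\rX_1}+C_\theta(\|y\|_r+\|q_\rr\|_r)\le\theta\|\bP^\perp U\|_{\rX_1}+C_\theta\eps e^{-a_1t}.
\]
Now \eqref{eq:lin} yields $M\le C_\theta\eps+C(\delta_1+\theta)M$. Choosing $\theta$ and $\delta_1$ small, we obtain $M\le C_1\eps$, with $C_1$ independent of $\tau$. If $\eps_0$ is small, continuity gives $M(\tau)\le C_1\eps<\delta_1$ for all $\tau<t_+$.

\smallskip\noindent\textbf{Step 2.} \emph{Global existence and convergence.}
If $t_+$ were finite, this bound would give $U\in\E_1$ on $(0,t_+)$. Then $\mathsf z(t)$ would converge in the trace space, as $t\to t_+$, to a point satisfying \eqref{eq:near}. The solution could be continued from there. Hence $t_+=\infty$.

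Since $\int_t^\infty\|\dt U\|_{\rX_0}\le C\eps e^{-\eta t}$, the vector $\bP U(t)$ has a limit $U^\infty$, and $\|U(t)-U^\infty\|_{\rX_\gamma}\le C\eps e^{-\eta t}$. By \eqref{eq:near} and Lemma~\ref{lem:flow}, the estimates also hold in Eulerian coordinates. Proposition~\ref{prop:decay} shows that $y$ and $q_\rr$ vanish at $U^\infty$. So all sources vanish there, and $U^\infty$ is a solution.

\smallskip\noindent\textbf{Step 3.} \emph{The case \textup{(R$_0$)}.}
Here $S_\rev=S_\rac=0$ under \eqref{eq:near}. Let $\mathbf e$ be the constant state with $q_\rc=-1$, $q_\rr=1$ and all other entries zero. The collection term does not contribute to $w_1[f]$, so
\[
\|\bS-S_\rcr\mathbf e\|_{\rX_0}\le C\|y\|_r .
\]
In Lagrangian coordinates, put
\[
n(t)=\int_0^t\int_\Omega S_\rcr,\qquad \hat U=U-U^*-n\mathbf e,\qquad M=M_\tau(\hat U).
\]
The function $n$ is non-decreasing, and the cloud component of $\hat U$ is $q_\rc+n\ge n$. Hence $0\le n\le CM$. As also $\bP^\perp\hat U=\bP^\perp U$, the assumption $M\le\delta_1$ again implies \eqref{eq:near} and \eqref{eq:avg}. The function $\hat U$ satisfies \eqref{eq:pert} with $\bS$ replaced by $\bS-\dot n\mathbf e$. By Poincar\'e's inequality,
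\[
\|\bS-\dot n\mathbf e\|_{\rX_0}\le C\|\nabla(q_\rc q_\rr)\|_r+C\|y\|_r\le CM\|\bP^\perp U\|_{\rX_1}+C\eps e^{-a_1t}.
\]
Steps 1 and 2 now give $M\le C\eps$, $t_+=\infty$ and exponential convergence of $\hat U$. The bounded monotone function $n$ converges, so $U(t)$ tends to a constant $U^\infty$. We have $q_\rv^\infty=0$, and $q_\rc^\infty q_\rr^\infty=0$ because $n$ is bounded. Hence $U^\infty$ is a solution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) Take $u=0$, $\xi=\xi^*$, $T=T^*$, $q_\rv=0$ and $q_\rc=-q_\rr=n(t)$. Then $\Qm=1$, and \eqref{eq:sys} reduces to
\[
\dot n=n^2-(n-1)^+\ge\tfrac34n^2 .
\]
Every solution with $n(0)>0$ blows up in finite time.

\smallskip\noindent
(b) Suppose that such a solution exists. The system is autonomous, so we may restart \eqref{eq:lag} at each integer time. Let $\varphi$ be the principal eigenfunction of $\cR$. Lipschitz dependence at $U^*$ and \eqref{eq:coef} give $\int_0^t(\|u\|_2^2+\|h\|_1)\le C\delta(1+t)$. Let $\psi$ be the multiple of $\exp\int_0^zd$ with integral one. Then \eqref{eq:rain} reads
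\[
\Dt\hat q-\psi^{-1}\Div(\psi\nabla\hat q)=(|\Lambda|-h)\hat q .
\]
For $\theta>0$ and $\ell=\log(\hat q+\theta)$, it follows that
\begin{align*}
\frac{\rd}{\rd t}\int_\Omega\psi\ell&=\int_\Omega\psi\Bigl(|\nabla\ell|^2-u\cdot\nabla\ell+\frac{(|\Lambda|-h)\hat q}{\hat q+\theta}\Bigr)\\
&\ge|\Lambda|\int_\Omega\frac{\psi\hat q}{\hat q+\theta}-C(\|u\|_2^2+\|h\|_1).
\end{align*}
So $\int_\Omega\psi\ell(t)$ is bounded below uniformly in $\theta$, and hence $\hat q(t)>0$ almost everywhere. Letting $\theta\to0$ gives
\[
\int_\Omega\psi\log\hat q(t)\ge\int_\Omega\psi\log\hat q(0)+|\Lambda|t-C\delta(1+t).
\]
For $C\delta<|\Lambda|$ this contradicts the boundedness of $q_\rr$.

\smallskip\noindent
(c) We use an asymptotic perturbation argument of the type in \cite[Chapter~VIII]{Ka}. For $q_j\equiv0$ the sources vanish, so the linearized eigenvalue problem is \eqref{eq:ev}. Here $\Gamma=2$, $\rho^*=\rho_0e^{-\beta z}$ and $p^*=T^*\rho^*$, where $\rho_0$ is proportional to $\xi^*$. Put $k=2\pi$, $\epsilon=(T^*)^{-1/2}$ and $\zeta=\omega/\epsilon$. We seek a mode with velocity $\epsilon^{-1}(V(z)\sin kx_1,0)$ and relative pressure $\phi(z)\cos kx_1$. For $\Psi=(V,\phi)$, identity \eqref{eq:weak} becomes
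\begin{equation}\label{eq:mode}
\omega(\Psi,\Psi_1)+(J\Psi,\Psi_1)+\epsilon\,\mathfrak b(\Psi,\Psi_1)=0\quad\text{for all }\Psi_1\in\mathcal V:=\rH^1(0,1)\times\rH^2(0,1),
\end{equation}
where
\begin{align*}
(\Psi,\Psi_1)&=\int_0^1e^{-\beta z}(V\bar V_1+\varrho\bar\varrho_1+\vartheta\bar\vartheta_1),\qquad
(J\Psi,\Psi_1)=k\int_0^1e^{-\beta z}(V\bar\phi_1-\phi\bar V_1),\\
\mathfrak b(\Psi,\Psi_1)&=\frac1{\rho_0}\int_0^1\bigl(\mu V'\bar V_1'+(2\mu+\lambda)k^2V\bar V_1\bigr)+\int_0^1\bigl(\vartheta'(e^{-\beta z}\bar\vartheta_1)'+k^2e^{-\beta z}\vartheta\bar\vartheta_1\bigr).
\end{align*}
Conversely, let $\Psi\in\mathcal V$ solve \eqref{eq:mode}. Define the rescaled vertical velocity $W$ by $\omega\varrho+kV+W'-\beta W=0$ and $W(0)=0$. The test function $\Psi_1=(0,1)$ gives $W(1)=0$. Reversing the derivation of \eqref{eq:weak} gives the other equations of \eqref{eq:ev} with their Neumann conditions, and the mode is smooth. So it suffices to solve \eqref{eq:mode} with $\re\omega>0$.

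The form $(\cdot,\cdot)$ is an equivalent inner product on $\mathcal H=\rL^2(0,1)\times\rH^1(0,1)$, and $J$ is compact and skew-adjoint on $\mathcal H$. For $\epsilon=0$ the equations are
\[
\omega V=k\phi,\qquad \omega\vartheta+kV+W'=0,\qquad \omega\varrho+kV+W'=\beta W .
\]
At $\omega_0=i\sqrt2k$, adding the last two gives $2W'=\beta W$. So $W=0$ and $\vartheta=\varrho=\phi/2$. Hence $\ker(\omega_0+J)$ is spanned by the Lamb wave $\Psi_0=(k/\omega_0,1)e^{\beta z/2}$. We compute
\[
\mathfrak b(\Psi_0,\Psi_0)=\frac{C(\beta,\mu,\lambda)}{\rho_0}+\frac14\Bigl(k^2-\frac{\beta^2}4\Bigr).
\]
Since $\beta>4\pi$, we can fix $\rho_0$ so large that this number is negative.

The form $\mathfrak b$ is bounded on $\mathcal V$, and $\re\mathfrak b(\Psi,\Psi)\ge c\|\Psi\|_{\mathcal V}^2-C\|\Psi\|_{\mathcal H}^2$. So its operator $\mathcal B$ is sectorial of angle less than $\pi/2$ after a shift. Therefore $(\omega+\epsilon\mathcal B)^{-1}\to\omega^{-1}$ strongly as $\epsilon\to0$, uniformly for $\omega$ near $\omega_0$. As $J$ is compact,
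\[
I+(\omega+\epsilon\mathcal B)^{-1}J\to I+\omega^{-1}J
\]
in norm, uniformly near $\omega_0$. The limit is invertible on small circles around $\omega_0$, but not at $\omega_0$. For small $\epsilon$ the approximating family cannot be invertible on the whole enclosed disc, since the maximum principle would then bound its inverse at $\omega_0$ uniformly in $\epsilon$. By the Fredholm alternative, \eqref{eq:mode} thus has nontrivial solutions $(\omega_\epsilon,\Psi_\epsilon)$ with $\omega_\epsilon\to\omega_0$. By compactness of $J$, we may normalize them so that $\Psi_\epsilon\to\Psi_0$ in $\mathcal H$ along a sequence $\epsilon\to0$.

Testing \eqref{eq:mode} with $\Psi_0$ and with $\Psi_\epsilon$ gives
\[
(\omega_\epsilon-\omega_0)(\Psi_\epsilon,\Psi_0)=-\epsilon\,\mathfrak b(\Psi_\epsilon,\Psi_0),\qquad
\re\omega_\epsilon\,\|\Psi_\epsilon\|_{\mathcal H}^2=-\epsilon\re\mathfrak b(\Psi_\epsilon,\Psi_\epsilon).
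\]
Hence $\re\mathfrak b(\Psi_\epsilon,\Psi_\epsilon)\le C\|\Psi_\epsilon\|_{\mathcal V}$. So $\Psi_\epsilon$ is bounded in $\mathcal V$ and converges weakly there to $\Psi_0$. The first identity now yields
\[
\frac{\re\omega_\epsilon}\epsilon\to-\frac{\mathfrak b(\Psi_0,\Psi_0)}{\|\Psi_0\|_{\mathcal H}^2}>0 .
\]
This gives a growing mode for arbitrarily large $T^*=\epsilon^{-2}$.
\end{proof}

\end{document}
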